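\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pl}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\oa}{\omega}
\newcommand{\sa}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ta}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\vea}{\varepsilon}
\newcommand{\ea}{\epsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\su}{\mathsf u}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Physical vacuum with arbitrary damping]{Global Existence near Barenblatt-type Flows for the Physical Vacuum Problem with Arbitrary Time-dependent Damping, and the Threshold $\gamma=1+2/n$}
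\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Euler equations in $\mathbb R^n$ with a physical vacuum boundary and a damping coefficient $a(t)\ge0$ that is only locally integrable. For $1<\gamma<1+2/n$ we prove that small perturbations of Barenblatt-type flows, without symmetry and with vorticity, exist globally for \emph{every} such $a$, with constants independent of $a$. The exponent is sharp. For $\gamma>1+2/n$ there is a smooth $a\ge0$ under which arbitrarily small perturbations break down in finite time, and for $\gamma=1+2/n$ the stability estimate fails. For all $\gamma>1$ we prove global existence under a one-sided integral condition on $a$ with optimal constant. It includes the coefficients $(1+t)^{-\lambda}$, $0\le\lambda<1$, treated for $n=2,3$ in [Zeng, arXiv:2511.03191]. Under this condition, all small perturbations relax to the Barenblatt profile if and only if two explicit integrals of $a$ diverge.
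\end{abstract}
\maketitle

\section{Introduction}
We study an isentropic gas of finite mass, surrounded by vacuum and subject to a friction that varies in time:
\begin{subequations}\label{euler}
\begin{align}
&\pl_t\rho+\dv(\rho u)=0 &&\text{in }\Omega(t),\\
&\pl_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\ga=-a(t)\rho u &&\text{in }\Omega(t),\\
&\rho>0\ \text{ in }\Omega(t),\qquad \rho=0 &&\text{on }\Gamma(t)=\pl\Omega(t),\\
&(\rho,u)=(\rho_0,u_0)&&\text{on }\Omega(0).
\end{align}
\end{subequations}
Here $\Omega(t)\subset\mathbb R^n$, $n\ge1$, $\ga>1$, and $\Gamma(t)$ moves with the velocity $u$. The boundary is a physical vacuum: the normal derivative of $\rho^{\ga-1}$ on $\Gamma(t)$ is finite and nonzero. Our only standing assumption on the damping is
$$0\le a\in L^1_{\rm loc}([0,\infty)).$$

Put $\iota=1/(\ga-1)$, $q=n(\ga-1)$ and $\sa(y)=(1-|y|^2)/2$. Given $K,\ta_0,\ta_1>0$, let $\ta$ solve
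\begin{equation}\label{ode}
\ta''+a\ta'=K\ta^{-q-1},\qquad \ta(0)=\ta_0,\quad \ta'(0)=\ta_1 .
\end{equation}
This solution is global and $\ta'>0$; see the Appendix. The pair
\begin{equation}\label{bar}
\bar\rho(t,x)=\ta^{-n}\Big(\frac{K}{\iota+1}\,\sa\big(x/\ta\big)\Big)_+^{\iota},\qquad \bar u(t,x)=H(t)x,\qquad H=\ta'/\ta,
\end{equation}
solves \eqref{euler} exactly, with a mass fixed by $K$. We call it a Barenblatt-type flow, since dropping $\ta''$ from \eqref{ode} turns $\bar\rho$ into the Barenblatt solution of $a\,\pl_t\rho=\Delta\rho^\ga$.

For $a=1$ these flows were introduced by Liu \cite{Liu}. Their global stability was proved by Luo and Zeng \cite{LZ} for $n=1$ and by Zeng \cite{Z17} under spherical symmetry. Pan \cite{P1} treated $n=1$ and $a=\mu(1+t)^{-\lambda}$ with $0<\lambda<1$, or with $\lambda=1$ and $\mu>2$; see \cite{P2} for spherical symmetry. Without symmetry, Zeng first proved almost global existence \cite{Z21}, and then global existence for $n=2,3$ and $a=(1+t)^{-\lambda}$, $0\le\lambda<1$ \cite{Z25}. That last paper is our starting point. For $a=0$ and $n=3$, the affine flows of Sideris \cite{Si} were shown to be stable by Had\v zi\'c and Jang \cite{HJ} for $\ga\le5/3$, and by Shkoller and Sideris \cite{SS} for all $\ga>1$.

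Since stability holds both without friction and with strong friction, one may expect it for every $a\ge0$. We show that this is true for $\ga<1+2/n$, uniformly in $a$, and false for $\ga>1+2/n$. In the first range the damping may be discontinuous, unbounded, or switched on and off at will. In the second, a suitably timed friction destroys arbitrarily small perturbations. More generally, for every $\ga$ the dividing line is $2a=(q-2)H$.

The estimates of \cite{LZ,P1,Z25} differentiate the equation repeatedly in time and use weights adapted to $a$, so they are not available here. We use $s=\log(\ta/\ta_0)$ as the time variable. The damping then disappears from the equation, which becomes
$$m(\oa_{ss}+\oa_s)+\oa_s+\cN(\oa)=0 .$$
The coefficient $m(s)>0$ is a squared Mach number of the background, and $a\ge0$ says exactly that $m_s\le2+qm$. Thus $m$ grows at a limited rate but may drop arbitrarily fast. We commute the equation only with powers of an elliptic operator built from $\cN'(\oa)$. Every commutator then contains a factor $\oa_s$, and no derivative of $a$ occurs. Decay comes from a Lyapunov functional that tolerates sudden drops of $m$.

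The breakdown has a simple mechanism. When $q>2$, free expansion amplifies a sound wave relative to the background, by as large a factor as we please. A sudden braking resets $m$ and costs the leading wave front at most a factor $2$. Repeating the cycle steepens the front until it breaks.

Several tools are borrowed. The ansatz $x=\ta(y+\oa)$ is that of \cite{Z21,Z25}. The weighted spaces and the separate treatment of the curl come from the local theory \cite{CS,JM,IT}, and moving along this scale of spaces with degenerate elliptic operators is in the spirit of \cite{IT}. The sign of $2-q$ already plays a role in \cite{HJ,SS}. The last step of the breakdown proof is Lax's Riccati argument \cite{Lax}.

Section 2 states the results, and Sections 3--5 prove them. The Appendix treats the weighted spaces, the local theory and equation \eqref{ode}.

\section{Reformulation of the problem and main results}
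Let $\Omega$ be the unit ball, and let $x(t,y)$, $y\in\Omega$, be the flow of $u$. As in \cite{Z25}, the data are described by $u_0$ and by a map $x(0,\cdot)$ that pushes the density $(K\sa/(\iota+1))^\iota$ forward to $\rho_0$. Write
$$x=\ta\eta,\qquad \eta=y+\oa,\qquad A=(\pl\eta/\pl y)^{-1},\qquad J=\det(\pl\eta/\pl y),\qquad \nabla_i=A^k_i\pl_k .$$
Repeated indices are summed, and $\nabla_\eta=(\nabla_1,\dots,\nabla_n)$. Conservation of mass gives $(\iota+1)\rho^{\ga-1}=K\ta^{-q}\sa J^{1-\ga}$, and \eqref{euler} becomes
\begin{equation}\label{lag}
\oa_{tt}+(a+2H)\oa_t+K\ta^{-q-2}\cN(\oa)=0,\qquad
\cN(\oa)=\nabla_\eta\big(\tfrac12|\eta|^2+\sa J^{1-\ga}\big).
\end{equation}
Introduce
$$s=\log\frac{\ta}{\ta_0}\in[0,S),\qquad m=\frac{\ta^q(\ta')^2}{K},\qquad \al=\frac aH,\qquad T=\int_0^s\frac{ds'}{1+m},$$
where $S\le\infty$ corresponds to $t=\infty$. We regard all quantities as functions of $t$ or of $s$, as convenient. By \eqref{ode}, $K\ta^{-q-2}=H^2/m$ and $H'=-aH-H^2+H^2/m$. Hence
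\begin{equation}\label{m}
m_s=2+(q-2\al)m,
\end{equation}
and \eqref{lag} is equivalent to
\begin{equation}\label{main}
m(v_s+v)+v+F=0,\qquad v=\oa_s,\qquad F=\cN(\oa).
\end{equation}
The function $m$ is positive and locally absolutely continuous. Along the flow, $u-\bar u=\ta'v$.

For $b>0$ let $\|f\|_{H^j(\sa^b)}^2=\sum_{|\beta|\le j}\int_\Omega\sa^b|\pl^\beta f|^2dy$. Set
$$X^j=H^j(\sa^{\iota+j}),\qquad \|\cdot\|_j=\|\cdot\|_{X^j},\qquad \ip fg=\int_\Omega\sa^\iota f\cdot g\,dy .$$
Throughout, $N$ is an even integer with $N>\iota+n+3$. A \emph{solution} is a function $\oa\in C^1_s(X^N)$ satisfying \eqref{main}, with $F\in C_s(X^{N-1})$ and with each $\eta(s,\cdot)$ a diffeomorphism of $\bar\Omega$ onto its image. Then $\rho^{\ga-1}$ and $u$ are $C^1$ in $x$ up to the boundary, and the solution is classical if $a$ is continuous. The size of the data is
\begin{equation}\label{size}
\vea=\Big(\|\oa\|_N^2+(1+m)\|v\|_N^2+\|F\|_{N-1}^2\Big)^{1/2}\Big|_{t=0}.
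\end{equation}

\begin{thm}\label{t1}
Let $n\ge1$ and $\ga>1$. Suppose that, for some $\delta\in(0,1]$ and $B\ge0$,
\begin{equation}\label{H}
\int_0^\infty\big((q-2+\delta)H-2a\big)_+\,dt\le B .
\end{equation}
There are $\bar\vea,c_*,C>0$, depending only on $n,\ga,N,\delta,B$, such that for $\vea\le\bar\vea$ problem \eqref{main} has a unique solution for $0\le t<\infty$, and
\begin{gather}
\sup_{t\ge0}\|\oa\|_N+\int_0^\infty\|\pl_t\oa\|_{N-1}\,dt\le C\vea,\label{est1}\\
\sqrt m\,\|v\|_N+\|v\|_{N-1}+\|F\|_{N-1}\le C\vea e^{-c_*T}.\label{est2}
\end{gather}
In particular, if $1<\ga<1+2/n$, this holds for every $0\le a\in L^1_{\rm loc}$ and all $K,\ta_0,\ta_1>0$, with constants depending only on $n,\ga,N$.
\end{thm}

For the last assertion take $\delta=\min\{1,2-q\}$ and $B=0$.

To state the consequences for \eqref{euler}, extend $\rho$ by zero, put $I(t)=\exp\int_0^ta$, and let
$$\mathfrak d(t)=\frac{\ta^q}K\|\rho^{\ga-1}-\bar\rho^{\ga-1}\|_{L^\infty(\mathbb R^n)}+\frac1{\ta'}\|u-\bar u\|_{L^\infty(\Omega(t))}+\sup_{x\in\Gamma(t)}\Big|\frac{|x|}\ta-1\Big| .$$

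\begin{thm}\label{t2}
Under the assumptions of Theorem \ref{t1} the following hold.

{\rm(a)} $\mathfrak d(t)\le C\vea e^{-c_*T}$.

{\rm(b)} $\mathfrak d(t)\to0$ for all sufficiently small data if and only if
\begin{equation}\label{crit}
\int_0^\infty\frac1{I(t)}\Big(\int_0^tI\Big)dt=\infty
\quad\text{and}\quad
\int_0^\infty I(t)\Big(1+\int_0^t\frac1I\Big)^{-q-1}dt=\infty .
\end{equation}
If \eqref{crit} fails and $n\ge2$, there are arbitrarily small data for which $\Omega(t)/\ta(t)$ tends to an ellipsoid that is not a ball.

{\rm(c)} If $\int_0^\infty((q+2)H-2a)_+dt<\infty$, then
$$\mathfrak d(t)+\|v\|_{N-1}+\|F\|_{N-1}\le \frac{C'\vea}{\ta(t)}\Big(1+\int_0^t\frac1I\Big),$$
where $C'$ also depends on $a$ and on the background. This rate is attained.
\end{thm}

The first condition in \eqref{crit} excludes overdamping. It is Smith's condition for the damped oscillator \cite{Sm}. The second excludes a damping so weak that the gas becomes ballistic.

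The next theorem shows that the constant $q-2$ in \eqref{H} cannot be lowered and that $\delta=0$ is not allowed. With $\al_0=0$ it shows that the exponent $1+2/n$ is sharp.

\begin{thm}\label{t3}
Let $n\ge1$, $\al_0\ge0$ and $q_0=q-2\al_0$. Fix $K,\ta_0,\ta_1>0$.

{\rm(a)} If $q_0>2$, there is $a\in C^\infty([0,\infty))$ with $a\ge\al_0H$ and the following property. For every $N$ there are spherically symmetric data, with $\vea$ arbitrarily small, for which no global solution exists.

{\rm(b)} If $q_0\ge2$, there is a smooth $a\ge\al_0H$ tending to zero for which the assertion ``$\vea\le\bar\vea$ implies global existence and \eqref{est1}'' is false for all $\bar\vea,C>0$. If $q_0>2$, one can take $a$ comparable to $(1+t)^{-1}$.
\end{thm}

\begin{rmk}\label{r1}
For every $\ga>1$, the hypothesis of Theorem \ref{t2}(c), and hence \eqref{H}, holds in two simple cases (see the Appendix): when $a$ is eventually bounded below by a positive constant, and when $a$ is comparable to $(1+t)^{-\lambda}$ with $0\le\lambda<1$. In the second case we get
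$$\mathfrak d\le C'\vea(1+t)^{-\kappa},\qquad \|\pl_t\oa\|_{N-1}\le C'\vea(1+t)^{-1-\kappa},\qquad \kappa=\frac{1+\lambda}{q+2}.$$
The least admissible $N$ is at most $[\iota]+n+5$, and for it $\vea^2$ is bounded by a multiple of the initial energy of \cite{Z25}. So the global existence proved there is included. We do not estimate higher time derivatives, which need not exist for rough $a$.
\end{rmk}

\begin{rmk}\label{r2}
Global existence and \eqref{est1} also hold for every $\ga>1$ when $a\in L^1(0,\infty)$, with constants depending on $a$ and on the background; see the end of Section 3. Hence they hold for all $a$ comparable to $(1+t)^{-\lambda}$ with $\lambda\ne1$. By Theorem \ref{t3}(b), $\lambda=1$ is a true exception when $q>2$.
\end{rmk}

\begin{rmk}
Estimate \eqref{est1} holds for every damping if and only if $\ga<1+2/n$. At $\ga=1+2/n$ we do not know whether global existence alone can fail.
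\end{rmk}

\section{Proof of Theorem \ref{t1}}
In this section, $\les$ and $\sim$ hide constants depending only on $n,\ga,N$, and also on $\delta,B$ where \eqref{H} is used. The small number $\ea_0$ depends only on $n,\ga,N$. We write $v_0=v|_{s=0}$.

Local existence and uniqueness are proved in the Appendix. It is also shown there that a solution continues beyond any $s_1<S$ up to which $\|\oa\|_N\le\ea_0/2$ and $\|v\|_N+\|F\|_{N-1}$ is bounded. Since $\pl_t\oa\,dt=v\,ds$, the theorem follows by continuity from the next proposition.

\begin{prop}\label{ap}
Assume \eqref{H} and $\vea\le\ea_0$. Let $\oa$ be a solution on $[0,s_1]$ with
\begin{equation}\label{boot}
\sup_{[0,s_1]}\|\oa\|_N+\int_0^{s_1}\|v\|_{N-1}\,ds\le\ea_0 .
\end{equation}
Then the left side of \eqref{boot} is at most $C\vea$, and \eqref{est2} holds on $[0,s_1]$.
\end{prop}

\subsection{Preliminaries}
Define
$$\cD_kf=\frac{\sa^{-\iota}\pl_k(\sa^{\iota+1}f)}{\iota+1}=\frac{\sa\,\pl_kf}{\iota+1}-y_kf .$$
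The Piola identity gives $\cN_i(\oa)=\oa_i+\cD_k(J^{1-\ga}A^k_i-\delta^k_i)$. For a vector field $w$ and an antisymmetric matrix field $Z$, put
\begin{align*}
(\cM_\oa w)_i&=w_i-\cD_k\big(J^{1-\ga}A^k_j(\nabla_jw_i+(\ga-1)\delta_{ji}\nabla_lw_l)\big),\\
(\cC_\oa Z)_i&=-\cD_k(J^{1-\ga}A^k_jZ_{ji}),\qquad (\Curl_\eta w)_{ji}=\nabla_jw_i-\nabla_iw_j .
\end{align*}
The variations of $A^k_i$ and $J$ in the direction $w$ are $-A^k_j\nabla_iw_j$ and $J\nabla_lw_l$. Hence the linearization $\cL_\oa=\cN'(\oa)$ is
\begin{equation}\label{LM}
\cL_\oa=\cM_\oa-\cC_\oa\Curl_\eta .
\end{equation}
Integration by parts shows that $\cM_\oa$ and $\cL_\oa$ are symmetric, and that
\begin{align}
\ip{\cM_\oa w}w&=\|w\|_0^2+\frac1{\iota+1}\int\sa^{\iota+1}J^{1-\ga}\big(|\nabla_\eta w|^2+(\ga-1)(\nabla_lw_l)^2\big)dy,\label{form}\\
\ip{\cC_\oa Z}w&=\frac1{2(\iota+1)}\int\sa^{\iota+1}J^{1-\ga}Z:\Curl_\eta w\,dy.\label{adj}
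\end{align}

The following lemma is proved in the Appendix. We abbreviate $\mathbf Df=(\pl f,\sa\pl^2f)$.

\begin{lem}\label{spaces}
Let $j\ge0$ be an integer and $b>0$.

{\rm(a)} $\|f\|_j+\|\sa\pl f\|_j\les\|f\|_{H^{j+1}(\sa^{\iota+j+2})}$. In particular $\|f\|_j\les\|f\|_{j+1}$ and $\|\mathbf Df\|_j\les\|f\|_{j+2}$. The embedding $X^1\subset X^0$ is compact, and $X^j\subset C(\bar\Omega)$ for $j\ge N-3$.

{\rm(b)} $\cM_0:X^{j+2}\to X^j$ is an isomorphism.

{\rm(c)} $\|fg\|_{H^j(\sa^b)}\les\|f\|_{L^\infty}\|g\|_{H^j(\sa^b)}+\|g\|_{L^\infty}\|f\|_{H^j(\sa^b)}$. For $j\le N-3$, $\|fg\|_j\les\|f\|_{N-3}\|g\|_j$.

{\rm(d)} For $|\beta|\le N-1$, $\|\pl^\beta(\pl f\,\pl g)-\pl f\,\pl^\beta\pl g\|_{L^2(\sa^{\iota+N})}\les\|f\|_N\|g\|_{N-1}$.
\end{lem}

\begin{lem}\label{ops}
Let $\|\oa\|_N\le\ea_0$. For $0\le j\le N-2$, the map $\cM_\oa:X^{j+2}\to X^j$ is an isomorphism with uniform bounds, and $\ip{\cM_\oa w}w\sim\|w\|_1^2$. Its derivative in $\oa$ satisfies
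\begin{gather*}
\|\cM_\oa'[v]w\|_j\les\|v\|_{N-1}\|w\|_{j+2}\quad(j\le N-3),\qquad |\ip{\cM_\oa'[v]w}w|\les\|v\|_{N-1}\|w\|_1^2,\\
\|\cM'_\oa[v]v\|_{N-2}\les\|v\|_{N-1}\|v\|_N .
\end{gather*}
Moreover $\|\cN(\oa)-\cL_0\oa\|_{N-2}\les\|\oa\|_N^2$.
\end{lem}

\begin{proof}
Expanding $\cD_k$ gives $\cN(\oa)=\oa+\Phi(y,\mathbf D\oa)$ and $\cM_\oa w=w+\Psi(y,\mathbf D\oa)\mathbf Dw$. Here $\Phi,\Psi$ are affine in $y$ and analytic near $\mathbf D\oa=0$. By Lemma \ref{spaces}, $X^{N-2}$ is a Banach algebra that acts by multiplication on $X^j$ for $j\le N-2$. So $\Phi$ and $\Psi$ define smooth maps from a small ball of $X^N$ into $X^{N-2}$.

This gives the last estimate. It also shows that $\cM_\oa-\cM_0:X^{j+2}\to X^j$ has norm $O(\ea_0)$, so $\cM_\oa$ is invertible. Next, $\cM_\oa'[v]w$ is bilinear in $\mathbf Dv$ and $\mathbf Dw$, with coefficients bounded in $X^{N-2}$, and Lemma \ref{spaces}(c) gives the two norm bounds. The bounds on the forms follow from \eqref{form} and $\|\pl v\|_{L^\infty}\les\|v\|_{N-1}$.
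\end{proof}

The next lemma recovers $v$ from $F$, uniformly in $m$. Put $\chi=m/(1+m)$.

\begin{lem}\label{vel}
Let $m(v_s+v)+v=-F$ on $[s_0,s_1]$, where $F$ is continuous with values in a Hilbert space. Then
\begin{gather}
e^s\|v(s)\|\le\max\Big\{e^{s_0}\|v(s_0)\|,\ \sup_{s_0\le s'\le s}e^{s'}\|F(s')\|\Big\},\label{v1}\\
\int_{s_0}^{s_1}\|v\|\,ds\le\|v(s_0)\|+\int_{s_0}^{s_1}\frac{(q+2)\|v\|+\|F\|}{1+m}\,ds.\label{v2}
\end{gather}
\end{lem}

\begin{proof}
Since $m(e^sv)_s=-e^sv-e^sF$, the vector $e^sv(s)$ is an average of $e^{s_0}v(s_0)$ and of earlier values of $-e^{s'}F(s')$. This gives \eqref{v1}. Next, $\chi\|v\|_s\le-\|v\|+\|F\|/(1+m)$, where $\|v\|_s$ denotes the derivative of $\|v\|$. By \eqref{m}, $\chi_s\le(q+2)/(1+m)$. Integrating the derivative of $\chi\|v\|$ gives \eqref{v2}.
\end{proof}

\subsection{Curl estimates}
Let $\varpi_{kl}$ be the value at $s=0$ of $\pl_kv\cdot\pl_l\eta-\pl_lv\cdot\pl_k\eta$, and let
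$$\zeta(s)=\exp\Big(-\int_0^s\big(1+\tfrac1m\big)ds'\Big)\le e^{-s},\qquad\text{so that}\quad m(\zeta_s+\zeta)+\zeta=0 .$$
The first two equations of \eqref{main} imply
\begin{equation}\label{precauchy}
(m\pl_s+m+1)(\pl_kv\cdot\pl_l\eta-\pl_lv\cdot\pl_k\eta)=-\pl_k\eta_j\,\pl_l\eta_i\,(\Curl_\eta F)_{ji}.
\end{equation}
The right side vanishes, because $\cN(\oa)$ is an $\eta$-gradient. This yields Cauchy's vorticity formula
\begin{equation}\label{cauchy}
\pl_kv\cdot\pl_l\eta-\pl_lv\cdot\pl_k\eta=\zeta\varpi_{kl},\qquad\text{that is,}\qquad \Curl_\eta v=\zeta A^{\mathsf T}\varpi A .
\end{equation}
Let $Y=H^{N-1}(\sa^{\iota+N})$ and $G(\oa)=\cC_\oa(A^{\mathsf T}\varpi A)$. By Lemma \ref{spaces},
$$\|\varpi\|_{N-2}+\|\sa\pl\varpi\|_{N-2}\les\|\varpi\|_Y\les\|v_0\|_N .$$
As in Lemma \ref{ops}, $G$ is therefore smooth in $\oa$, and
\begin{equation}\label{G}
\|G(\oa)\|_{N-2}\les\|v_0\|_N,\qquad \|G'(\oa)v\|_{N-2}\les\|v_0\|_N\|v\|_N .
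\end{equation}

\begin{lem}\label{curl}
Under \eqref{boot}, $\sup_{[0,s_1]}\|\oa\|_N\les\vea+\sup_{[0,s_1]}\|F\|_{N-2}$.
\end{lem}

\begin{proof}
By \eqref{cauchy},
$$\pl_s(\pl_k\oa_l-\pl_l\oa_k)=\zeta\varpi_{kl}-\pl_kv\cdot\pl_l\oa+\pl_lv\cdot\pl_k\oa .$$
For $|\beta|\le N-1$ write
$$\pl^\beta(\pl_kv\cdot\pl_l\oa)=\pl_s(\pl^\beta\pl_k\oa\cdot\pl_l\oa)-\pl^\beta\pl_k\oa\cdot\pl_lv+\big\{\pl^\beta(\pl_kv\cdot\pl_l\oa)-\pl^\beta\pl_kv\cdot\pl_l\oa\big\}.$$
In $L^2(\sa^{\iota+N})$, the product under $\pl_s$ is $O(\|\oa\|_N^2)$. The other two terms are $O(\|v\|_{N-1}\|\oa\|_N)$ by Lemma \ref{spaces}(a),(d). Integrating in $s$, we get $\|\Curl_y\oa\|_Y\les\vea+\ea_0\sup\|\oa\|_N$. By \eqref{LM} and Lemmas \ref{spaces} and \ref{ops},
$$\|\oa\|_N\les\|\cL_0\oa\|_{N-2}+\|\cC_0\Curl_y\oa\|_{N-2}\les\|F\|_{N-2}+\|\oa\|_N^2+\|\Curl_y\oa\|_Y .$$
The terms of size $\ea_0\sup\|\oa\|_N$ are absorbed on the left.
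\end{proof}

\subsection{Energy estimates}
Write $\cM=\cM_{\oa(s)}$ and $Q=F_s$. By \eqref{LM} and \eqref{cauchy}, $Q=\cM v-\zeta G(\oa)$. Applying $m\pl_s+m+1$ to this identity, we obtain the closed system
\begin{equation}\label{red}
\begin{gathered}
\oa_s=v=\cM^{-1}(Q+\zeta G(\oa)),\qquad F_s=Q,\\
m(Q_s+Q)+Q+\cM F=m\cR,\qquad \cR=\cM'_\oa[v]v-\zeta G'(\oa)v .
\end{gathered}
\end{equation}
Let $\ell=(N-2)/2$, $U=\cM^\ell F\in X^1$ and $V=\cM^\ell Q\in X^0$. Then
\begin{equation}\label{UV}
U_s=V+R_1,\qquad m(V_s+V)+V+\cM U=mR_2,
\end{equation}
the second equation holding in $(X^1)^*$, where
$$R_1=\cB U,\qquad R_2=\cB V+\cM^\ell\cR,\qquad \cB=\sum_{i=0}^{\ell-1}\cM^i\cM_s\cM^{-i-1}.$$
By Lemma \ref{ops}, $\cB$ has norm $O(\|v\|_{N-1})$ on $X^0$ and on $X^1$. Define
$$E_1=m\big(\|V\|_0^2+\zeta^2\|v_0\|_N^2\big),\qquad E_2=\ip{\cM U}U,\qquad E=E_1+E_2,$$
and $g=\|v\|_{N-1}+\zeta\|v_0\|_N$. From Lemma \ref{ops} and \eqref{G},
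\begin{equation}\label{R}
\begin{gathered}
m\|v\|_N^2+\|F\|_{N-1}^2\les E,\qquad E(0)\les\vea^2,\\
\|R_1\|_1\les g\sqrt{E_2},\qquad \sqrt m\,\|R_2\|_0\les g\sqrt{E_1}.
\end{gathered}
\end{equation}
By \eqref{m}, $m_s-2m-2=(q-2-2\al)m$ and $(m\zeta^2)_s=(q-2-2\al)m\zeta^2$. So the energy identity for \eqref{UV}, justified in the Appendix, reads
\begin{equation}\label{E}
\begin{split}
E_s&=(q-2-2\al)E_1+2m\ip V{R_2}+2\ip{\cM U}{R_1}+\ip{\cM_sU}U\\
&=(q-2-2\al)E_1+O(gE).
\end{split}
\end{equation}
Condition \eqref{H} has not been used so far. Under the assumptions of Proposition \ref{ap} we have $\int_0^{s_1}g\,ds\le2\ea_0$.

\begin{lem}\label{decay}
Under the assumptions of Proposition \ref{ap}, $E\les\vea^2e^{-2c_*T}$ for some $c_*\in(0,1)$ depending only on $q$ and $\delta$.
\end{lem}

\begin{proof}
Let $\beta_\pm\ge0$ be the positive and negative parts of $q-2+\delta-2\al$. Then
$$q-2-2\al=\beta_+-\beta_--\delta,\qquad \int\beta_+ds\le B,\qquad 2\al-q\le\beta_-\le2\al+2 .$$

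\emph{Step 1.} Let $E_3=\chi\ip UV-\frac12\|U\|_0^2$. Since $\chi\le\sqrt m$ and $\|U\|_0^2\le E_2$, we have $|E_3|\le E$. By \eqref{UV} and \eqref{R},
$$(E_3)_s=(\chi_s-2)\ip UV+\chi\|V\|_0^2-\frac{E_2}{1+m}+O(gE).$$
The constant term of \eqref{m} cancels in the first coefficient:
$$|\chi_s-2|=\frac{|(q-4-2\al)m-2m^2|}{(1+m)^2}\le C\chi+\frac{\beta_-m}{(1+m)^2}.$$
Also $|\ip UV|\le(E_1E_2/m)^{1/2}$ and $\chi/\sqrt m\le(1+m)^{-1/2}$. For $\nu>0$, Young's inequality gives
$$\nu(E_3)_s\le(C_1\nu+\beta_-)E_1-\frac{\nu E_2}{2(1+m)}+\frac{\nu^2\beta_-m}{(1+m)^4}E_2+O(\nu gE),$$
with $C_1=C_1(q)$.

\emph{Step 2.} Choose $\nu\le\delta/2$ such that $C_1\nu\le\delta/2$ and $16(q+2)\nu\le1$. Then $\tilde E=E+\nu E_3$ lies between $E/2$ and $2E$. Adding \eqref{E}, we find
$$\tilde E_s\le\Big(-\frac\nu{4(1+m)}+2\beta_++\frac{2\nu^2\beta_-m}{(1+m)^4}+Cg\Big)\tilde E .$$
There is no pointwise bound on $\beta_-$. However, \eqref{m} gives $\beta_-m\le2+(q+2)m-m_s$, so that
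$$\int_0^s\frac{\beta_-m}{(1+m)^4}\,ds'\le(q+2)T+\frac13 .$$
Gronwall's inequality now yields $\tilde E\les\vea^2e^{-\nu T/8}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ap}]
Lemma \ref{decay} and \eqref{R} bound $\sqrt m\|v\|_N$ and $\|F\|_{N-1}$ by $C\vea e^{-c_*T}$. Since $s-c_*T$ is increasing, \eqref{v1} gives the same bound for $\|v\|_{N-1}$. This is \eqref{est2}. By \eqref{v2},
$$\int_0^{s_1}\|v\|_{N-1}ds\les\vea+\vea\int_0^\infty e^{-c_*T}dT\les\vea .$$
Finally, Lemma \ref{curl} gives $\sup\|\oa\|_N\les\vea$.
\end{proof}

We also verify Remark \ref{r2}. If $a\in L^1$, then $\ta'\ge\ta_1/I(\infty)$, so $m\ge C^{-1}e^{qs}$. Under \eqref{boot}, identity \eqref{E} gives $E\le C\vea^2e^{(q-2)_+s}$. Hence $\|v\|_N\le C\vea e^{-\min\{1,q/2\}s}$. Integrating this bound closes the continuity argument.

\section{Proof of Theorem \ref{t2}}
\emph{Proof of} (a). Let $r(t,z)=(\iota+1)K^{-1}\ta^q\rho^{\ga-1}(t,\ta z)$, so that $r\circ\eta=\sa J^{1-\ga}$. Let $c_-$ and $c_+$ be the minimum and maximum of $r+|z|^2/2$ on $\eta(\bar\Omega)$. Both are close to $1/2$. By \eqref{lag}, $c_+-c_-\les\|F\|_{L^\infty}$.

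On $\eta(\pl\Omega)$ we have $r=0$, and hence $c_-\le|z|^2/2\le c_+$. As $0\in\eta(\Omega)$, it follows that
$$(c_--|z|^2/2)_+\le r\le(c_+-|z|^2/2)_+\quad\text{on }\mathbb R^n .$$
The mass identity $\int r^\iota dz=\int_\Omega\sa^\iota dy$ forces $c_-\le1/2\le c_+$. Together with $u-\bar u=\ta'v$, this gives
\begin{equation}\label{dF}
\mathfrak d\les\|F\|_{L^\infty}+\|v\|_{L^\infty}.
\end{equation}
Now apply \eqref{est2}.

\medskip
\emph{Proof of} (b). The Appendix shows that \eqref{crit} is equivalent to $T(S)=\infty$. So (a) gives sufficiency. Suppose now that $T(S)<\infty$, and fix $s_1<S$ with $6(q+3)(T(S)-T(s_1))\le1/4$. Consider
\begin{equation}\label{mode}
m(f_{ss}+f_s)+f_s+\Lambda f=0
\end{equation}
with $|\Lambda(s)|\le3$ and $|f(s_1)-1|+|f_s(s_1)|\le1/4$. As long as $|f|\le2$ after $s_1$, \eqref{v1} gives $|f_s|\le6$, and then \eqref{v2} gives $|f-1|\le1/2$. Hence $f\ge1/2$ on $[s_1,S)$.

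If $f$ is such a solution with $\Lambda=1$, then $\oa=\ea fe_1$ solves \eqref{main}, and $\mathfrak d\not\to0$. This proves necessity.

For $n\ge2$, let $f^0$ solve \eqref{mode} with $\Lambda=2$ and $(f^0,f^0_s)(s_1)=(1,0)$. Take the data $(\oa,v)=\ea(f^0(0),f^0_s(0))\,y_1e_1$. If $\eta_i=b_iy_i$ (no sum), then $\cN_i=(b_i-J^{1-\ga}/b_i)y_i$. By uniqueness the solution keeps this form, and by \eqref{est1} each $b_i=1+O(\ea)$ has a limit. The function $f=(b_1-b_2)/\ea$ solves \eqref{mode} with
$$\Lambda=1+J^{1-\ga}/(b_1b_2)=2+O(\ea).$$
Thus $f\to f^0$ in $C^1([0,s_1])$ as $\ea\to0$. For small $\ea$ we conclude that $b_1-b_2\ge\ea/2$ on $[s_1,S)$.

\medskip
\emph{Proof of} (c). Here constants may depend on $a$ and on the background. The function $\beta=(q+2-2\al)_+$ is integrable in $s$, and $m_s\le2+(\beta-2)m$. So $m$ is bounded.

Let $[w]$ be the mean of $w$ with weight $\sa^\iota$. Since $[\cD_kf]=0$, we have $[F]=[\oa]$ and $[\cM w]=[w]$. By \eqref{lag}, $\xi=\ta[\oa]$ solves $\xi''+a\xi'=0$, so $|\xi|\les\vea(1+\int_0^t1/I)$. The field $\oa-[\oa]$ is again a small solution, with force $F-[\oa]$.

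For this centered solution $[U]=0$. By \eqref{form} and the compactness in Lemma \ref{spaces}(a), the Poincar\'e inequality $\ip{(\cM-1)U}U\sim\|U\|_1^2$ holds. With $P=U+V$, system \eqref{UV} reads
$$U_s=P-U+R_1,\qquad mP_s+P+(\cM-1)U=m(R_1+R_2).$$
Since $m$ is bounded,
$$W=m\big(\|P\|_0^2+\zeta^2\|v_0\|_N^2\big)+\ip{(\cM-1)U}U\sim E .$$
Using $m_s-2\le(\beta-2)m$ and \eqref{R}, we get $W_s\le(\beta-2+Cg)W$. Hence $E\les\vea^2e^{-2s}$.

For the original solution this gives $\ta\|F\|_{N-1}\les\vea(1+\int_0^t1/I)$. Then \eqref{v1} and \eqref{dF} give the other two bounds. The exact solutions $\oa=\ea\ta^{-1}(1+\int_0^t1/I)e_1$ attain the rate. \hfill$\Box$

\section{Proof of Theorem \ref{t3}}
It suffices to construct $\al$ as a smooth function of $s\in[0,\infty)$ with $\al\ge\al_0$. Indeed, define $m$ by \eqref{m} and $m(0)=\ta_0^q\ta_1^2/K$. Then $0<m\le Ce^{qs}$, so the solution of
$$\ta'=\big(K\ta^{-q}\,m(\log(\ta/\ta_0))\big)^{1/2},\qquad \ta(0)=\ta_0,$$
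is global and tends to infinity. It solves \eqref{ode} with $a=\al H$.

\subsection{Breakdown}
We prove (a). The function $\al$ is built from two kinds of intervals. On a \emph{flight}, $\al=\al_0$, so that $m_s=2+q_0m$. On a \emph{pulse}, which is very short, $\al-\al_0$ is a smooth nonnegative bump. Its height is chosen to lower $m$ from its current value $m'$ to a prescribed value $m''<m'$.

\emph{Step 1. Riemann invariants.} For a spherically symmetric solution let $z=|x|/\ta$ and $c=((\ga-1)r)^{1/2}$, with $r$ as in Section 4. Let $\su$ be the radial component of $\sqrt m\,v$, and use the time $d\tau=ds/\sqrt m$. By \eqref{m} and \eqref{main},
$$2\iota(c_\tau+\su c_z)+c\Big(\su_z+\frac{n-1}z\su\Big)=0,\qquad \su_\tau+\su\su_z+2\iota cc_z+z=-b\su,$$
where $b=\sqrt m\,(\al+1-q/2)$. Put
$$\bar c=\big((\ga-1)(1-z^2)/2\big)^{1/2},\qquad w_\pm=2\iota(c-\bar c)\pm\su,\qquad p_\pm=\pl_zw_\pm,$$
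and $D_\pm=\pl_\tau+(\su\pm c)\pl_z$. For $1/4\le z\le3/4$ and small $w=(w_+,w_-)$ we have
\begin{align}
D_\pm w_\pm&=-\tfrac b2(w_\pm-w_\mp)+f_\pm(z,w),\label{w}\\
D_\pm p_\pm&=-\tfrac b2(p_\pm-p_\mp)+O(|p|^2+|p|+|w|).\label{p}
\end{align}
Here $f_\pm=-(n-1)c\su/z+(\su\pm(c-\bar c))z/\bar c$ is smooth and vanishes at $w=0$.

Fix $0\ne\psi\in C_c^\infty(-1,0)$ and let $h>0$ be small. At a moment when $m=1/h$, which we call $\tau=0$, prescribe
\begin{equation}\label{seed}
\oa=\exp(-h^{-1/4})\,\psi\Big(\frac{|y|-1/2}h\Big)y,\qquad v=0 .
\end{equation}
Then $w$ is supported in $1/2-h<z<1/2$, and there
$$p_+=p_-=-\tfrac12\bar c(\tfrac12)\,h^{-2}\exp(-h^{-1/4})\,(\psi''+O(h)).$$
As $\psi''$ takes positive values, there are a point $z_0$ and a constant $c_0=c_0(\psi)>0$ with $p_+(0,z_0)\le-c_0\sup|p_+(0,\cdot)|$.

We solve \eqref{w} in the domain of determinacy of $[1/2-h,3/4]$. By the classical theory \cite{Da}, this solution stays smooth as long as $w$ is small and $p$ is bounded. By finite speed of propagation, any solution of \eqref{euler} that passes through \eqref{seed} and is $C^1$ inside the gas agrees with it on the corresponding annuli. So it suffices to make this one-dimensional solution break down.

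Let $\Sigma$ be the strip between the $+$ characteristics issuing from $1/2-h$ and $1/2$. To the right of $\Sigma$, $w=0$. A backward $+$ characteristic stays in $\Sigma$. A backward $-$ characteristic can leave $\Sigma$ only through the right edge, where $w=p=0$. All suprema below are over time sections of $\Sigma$. While $p$ is bounded and $\tau$ is small, $\Sigma$ has width at most $2h$, and so $|w|\le2h\sup|p|$.

\emph{Step 2. A pulse.} Fix $m'$, $m''$ and the state at the start of a pulse, and let the length of the pulse tend to zero. By \eqref{m}, both $\int b\,d\tau$ and $\int|b|\,d\tau$ tend to $\frac12\log(m'/m'')$. By \eqref{p} and Gronwall's inequality, $p$ stays bounded, and the characteristics move by $o(1)$.

Let $\tilde p$ solve $\pl_\tau\tilde p_\pm=-\frac b2(\tilde p_\pm-\tilde p_\mp)$ at fixed $z$, with the same initial values. Its modulus of continuity in $z$ is bounded independently of the length of the pulse. So Gronwall's inequality along characteristics gives $\sup|p-\tilde p|\to0$. The pulse therefore acts by
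\begin{equation}\label{pulse}
p_\pm\longmapsto\frac{1+\vartheta}2p_\pm+\frac{1-\vartheta}2p_\mp,\qquad \vartheta=(m''/m')^{1/2},
\end{equation}
up to an error that can be made as small as we like.

\emph{Step 3. One cycle.} Define $s_0$ by $e^{(q_0-2)s_0/4}=4$. A \emph{cycle} is a flight of $s$-length $s_0$ starting from $m=1/h$, followed by a pulse back to $m=1/h$. For this pulse $\vartheta=\vartheta_0+O(h)$, where $\vartheta_0=e^{-q_0s_0/2}$.

Let $\bar P$ be a large constant, to be fixed in Step 5 independently of $h$. Constants in this step and the next may depend on it. Let $p^j$ denote $p$ after $j$ cycles, and put $P_j=\sup|p^j_+|$. Suppose that $P_j\le\bar P$ and $\sup|p^j_-|\le2P_j$.

The next flight lasts a $\tau$-time $O(\sqrt h)$. During it $|b|\les h^{-1/2}$, and $\exp(-\frac12\int b\,d\tau)=4$. By \eqref{p}, Gronwall's inequality and continuity, $|p|\les P_j$ during the flight if $h$ is small.

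A $-$ characteristic crosses $\Sigma$ in time $O(h)$. So, after an initial time $O(h)$, \eqref{p} gives $|p_-|\les\sqrt h\,P_j$. Consequently $\int|b|\sup|p_-|\,d\tau\les\sqrt h\,P_j$. At the end of the flight we thus have, along each $+$ characteristic,
$$p_+=4p_+^j+O(\sqrt h\,P_j),\qquad p_-=O(\sqrt h\,P_j).$$
Choose the pulse so short that the error in \eqref{pulse} is at most $\sqrt h\,P_j$. Then, along each $+$ characteristic,
\begin{equation}\label{cycle}
p_\pm^{j+1}=2(1\pm\vartheta_0)p_+^j+O(\sqrt h\,P_j).
\end{equation}
In particular $2P_j\le P_{j+1}\le4P_j$ and $\sup|p_-^{j+1}|\le2P_{j+1}$.

\emph{Step 4. Iteration.} Repeat the cycle until $P_j>\bar P$ for the first time. This takes $j=O(h^{-1/4})$ cycles and a $\tau$-time $O(h^{1/4})$, so the bound on the width of $\Sigma$ persists. With $L=2(1+\vartheta_0)$, \eqref{cycle} gives
$$L^{-j}P_j\le2P_0,\qquad L^{-j}p_+^j=p_+^0+O(h^{1/4}P_0).$$
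On the $+$ characteristic from $z_0$ we get $p_+^j\le-c_0P_j/4\le-c_0\bar P/4$, and $p_-^j\le0$ by \eqref{cycle}. Apply one more pulse, lowering $m$ to $1$. By \eqref{pulse} we can arrange that
\begin{equation}\label{steep}
m=1,\qquad \sup|w|\les h,\qquad p_+\le-c_0\bar P/10\ \text{ on that characteristic}.
\end{equation}

\emph{Step 5. The front breaks.} Continue with a flight of $\tau$-length $\tau_0$. We choose $\tau_0=\tau_0(\ga,q_0)$ so small that $m\le2$ and that $\Sigma$ does not reach the right edge of the domain of determinacy. Then $b$ and $b_\tau$ are bounded, and \eqref{w} gives $|w|\les h$ as long as the solution is $C^1$. For small $h$, with constants independent of $h$ and $\bar P$,
\begin{align*}
D_+p_+&=-\tfrac{\ga+1}4p_+^2-\tfrac{\ga-3}4p_+p_-+\varphi\,p_-+O(1+|p_+|),\\
D_+w_+&=O(1),\qquad D_+w_-=2cp_-+O(1),
\end{align*}
where $\varphi=b/2+\pl f_+/\pl w_-$. Define smooth functions $k_1,k_2$ of $(\tau,z,w)$, vanishing at $w_-=0$, by
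$$2c\,\pl_{w_-}k_1=\tfrac{\ga-3}4,\qquad 2c\,\pl_{w_-}k_2=-e^{k_1}\varphi .$$
For $\Xi=e^{k_1}p_++k_2$ the terms containing $p_-$ cancel, and
$$D_+\Xi\le-C^{-1}\Xi^2+C .$$
Fix $\bar P$ large in terms of $C$, $c_0$ and $\tau_0$. Then \eqref{steep} forces $\Xi$ to reach $-\infty$ within time $\tau_0$. So no $C^1$ solution survives this flight.

\emph{Step 6. One damping, and data at $t=0$.} We define $\al$ on consecutive blocks. Suppose it is defined on $[0,s^{(i)}]$ and equals $\al_0$ near the right end. Add a flight until $m=1/h$, which happens at some $s_1\le C_i+C\log(1/h)$.

Solve \eqref{main} backward from the state \eqref{seed} at $s_1$. The local theory in the Appendix applies in both time directions, and now $\varpi=0$, so the terms containing $v_0$ are omitted from $E$ and $g$. On the added flight $q-2-2\al>0$, while $\al$ on $[0,s^{(i)}]$ is independent of $h$. Hence \eqref{E} gives $E(s)\le C_iE(s_1)$ as long as $\|\oa\|_N+\int_s^{s_1}\|v\|_N\le\ea_0$. Also $m\ge C_i^{-1}$, and $E(s_1)\les\|\oa(s_1)\|_{N+1}^2$. Therefore
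$$\|\oa(s)\|_N+\int_s^{s_1}\|v\|_N+\sqrt{E(s)}\le C_i(1+s_1)\|\oa(s_1)\|_{N+1}\le C_ih^{-C}\exp(-h^{-1/4}),$$
with constants depending on $N$.

For small $h$ the backward solution thus reaches $s=0$. It is spherically symmetric by uniqueness, and $\vea\le1/i$ for all admissible $N\le i$. Fix such an $h$, small enough also for Steps 1--5. Append the flights and pulses of those steps, and then a flight of $s$-length one. This defines $s^{(i+1)}$. The resulting smooth function $\al$ on $[0,\infty)$ proves (a).

\subsection{Failure of the stability estimate}
We prove (b). We apply friction only when a chosen mode is at rest. This is the familiar obstruction to decay for intermittently damped oscillators; compare \cite{Ha}.

The radial polynomial fields $P(|y|^2)y$ are curl-free, so $\cL_0=\cM_0$ on them. This symmetric operator preserves them and does not raise their degree. By \eqref{form} and the compactness in Lemma \ref{spaces}(a), it has radial polynomial eigenfields $e$, $\|e\|_0=1$, with arbitrarily large eigenvalues $\Lambda$.

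It suffices to find $m$, such a $\Lambda$, and a solution of \eqref{mode} with $\int_0^\infty|f_s|\,ds=\infty$. Indeed, suppose \eqref{est1} held, and let $\oa^\ea$ have the data $\ea(f(0),f_s(0))e$. By Lemma \ref{ops}, $f^\ea=\ip{\oa^\ea}e/\ea$ solves \eqref{mode} with right side $O(\ea)$. So $f^\ea_s\to f_s$ locally uniformly. But \eqref{est1} bounds $\int|f^\ea_s|\,ds$ independently of $\ea$, a contradiction.

Let $m^\circ$ solve $m^\circ_s=2+q_0m^\circ$ with $m^\circ(0)=m(0)$. Let $f$ solve \eqref{mode} with coefficient $m^\circ$ and $(f,f_s)(0)=(1,0)$. For large $\Lambda$, Sturm comparison gives two zeros of $f$ in $(0,1)$. Between them there is $s_*$ with $f_s(s_*)=0$. Since
$$(m^\circ f_s^2+\Lambda f^2)_s=(q_0-2)m^\circ f_s^2,$$
we have $|f(s_*)|>1$ if $q_0>2$, and $|f(s_*)|=1$ if $q_0=2$.

Let $m^\sharp$ be the $s_*$-periodic extension of $m^\circ|_{[0,s_*)}$. The monodromy matrix of \eqref{mode} with coefficient $m^\sharp$ has the eigenvalue $f(s_*)$, and its determinant lies in $(0,1)$. On a short interval $[js_*-\ea_j,js_*]$, $j\ge1$, replace $m^\sharp$ by
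$$(1-\psi_j)\,m^\circ(s-(j-1)s_*)+\psi_j\,m^\circ(s-js_*),$$
where $\psi_j$ is a rescaled smooth step increasing from $0$ to $1$. The new $m$ is smooth, bounded above and below, and satisfies $m_s\le2+q_0m$, that is, $\al\ge\al_0$. Since $\ta'\sim\ta^{-q/2}$, we have $H\sim(1+t)^{-1}$.

If $q_0>2$, take $\ea_j=\ea$, and then replace $m$ by $(1-\ea)m+\ea m(0)$. Now $\al>\al_0$ is smooth and periodic, so $a\sim(1+t)^{-1}$. The monodromy matrix depends continuously on $1/m\in L^1(0,s_*)$. For small $\ea$ it still has an eigenvalue of modulus greater than one, so \eqref{mode} has an unbounded solution.

If $q_0=2$, take $\ea_j=\ea j^{-2}$. Then $a\le C_\ea(1+t)^{-1}\log^2(2+t)$ and $\|1/m-1/m^\sharp\|_{L^1(0,\infty)}=O(\ea)$. For $m^\sharp$, the forward propagator of \eqref{mode} is bounded, and $|f|$ takes the values $0$ and $1$ in every period. By Duhamel's formula, the solution for $m$ differs from $f$ by $O(\ea)$ uniformly on $[0,\infty)$. So it has infinite variation. \hfill$\Box$

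\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

{\bf The weighted embeddings.} We prove Lemma \ref{spaces}(a). Polynomials are dense in $H^j(\sa^b)$, because $f(ry)\to f$ as $r\uparrow1$. We use Hardy's inequality (\cite{KMP}; see also \cite[Lemma 3.2]{Z21}):
$$\int\sa^bf^2\les\int\sa^{b+2}(f^2+|\pl f|^2),\qquad b>-1 .$$
With the Leibniz rule it gives the norm inequalities. Taking $b=\iota-1$ and using Rellich's theorem in the interior gives the compactness.

Each $y\in\bar\Omega$ is the vertex of a cone $\mathcal K_y\subset\bar\Omega$ of fixed shape on which $\sa(y')\gtrsim|y'-y|$. Taylor's formula along rays, applied to $f$ times a cutoff, gives
$$|f(y)|\les\sum_{i\le j}\int_{\mathcal K_y}|y'-y|^{j-n}|\pl^if(y')|\,dy' .$$
By Cauchy--Schwarz this is $O(\|f\|_j)$ when $j>\iota+n$, in particular when $j\ge N-3$.

\medskip
{\bf The elliptic estimate.} We prove Lemma \ref{spaces}(b). For $b>0$ let
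$$L_bw=-\sa^{-b}\pl_k(\sa^{b+1}\mathsf B^{kl}\pl_lw),\qquad \mathsf B^{kl}_{ij}=\delta^{kl}\delta_{ij}+(\ga-1)\delta^k_i\delta^l_j .$$
Then $\cM_0=1+L_\iota/(\iota+1)$. Let $w$ be a polynomial field, and put $\mathsf b=|\pl w|^2+(\ga-1)(\dv w)^2$. Integration by parts gives
$$\int\sa^bL_bw\cdot(y\cdot\pl)w=\int\Big(\frac{b+1}2|y|^2\sa^b+\Big(1-\frac n2\Big)\sa^{b+1}\Big)\mathsf b .$$
Since $|y|^2=1-2\sa$, this bounds $\int\sa^b|\pl w|^2$ by the right side of \eqref{base} below. Two integrations by parts also give
$$\int\sa^{b+2}\mathsf B^{kl}\pl_k\pl_lw\cdot\Delta w\ge\int\sa^{b+2}|\pl^2w|^2-C\int\sa^{b+1}|\pl w||\pl^2w| .$$
As $\sa\mathsf B^{kl}\pl_k\pl_lw=-L_bw+O(|\pl w|)$, we conclude that
\begin{equation}\label{base}
\int\sa^{b+2}|\pl^2w|^2\les\int\sa^b|L_bw|^2+\int\sa^{b+1}|\pl w|^2 .
\end{equation}

Let $\bar\pl_{kl}=y_k\pl_l-y_l\pl_k$. For $|\beta|=j\ge1$, the Leibniz rule and the identity $y_l\pl_k=y_k\pl_l-\bar\pl_{kl}$ give
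$$|\pl^\beta L_\iota w-L_{\iota+j}\pl^\beta w|\les|\pl^j\bar\pl w|+|\pl^jw| .$$
Let $\mathcal Z$ range over the Lie derivatives along the fields $\bar\pl_{kl}$. Each differs from $\bar\pl_{kl}$ by a constant matrix, and commutes with $\cM_0$ by rotational symmetry. Applying \eqref{base} to $\pl^\beta w$ with $b=\iota+j$, we get for all $j\ge0$
\begin{equation}\label{ind}
\|w\|_{j+2}\les\|\cM_0w\|_j+j\sum_{\mathcal Z}\|\mathcal Zw\|_j+\|w\|_{j+1}.
\end{equation}

We deduce $\|w\|_{j+2}\les\|\cM_0w\|_j$ by induction. The last term of \eqref{ind} is controlled by \eqref{form} if $j=0$, and by the previous step otherwise. For $j\ge2$, the induction hypothesis gives $\|\mathcal Zw\|_j\les\|\mathcal Z\cM_0w\|_{j-2}\les\|\cM_0w\|_j$. For $j=1$, the identity $\bar\pl_{kl}=\cD_l\pl_k-\cD_k\pl_l$ implies $|\ip{\mathcal Zf}g|\les\|f\|_1\|g\|_1$. Hence
$$\|\mathcal Zw\|_1^2\les\ip{\mathcal Z\cM_0w}{\mathcal Zw}\les\|\cM_0w\|_1\|\mathcal Zw\|_1 .$$
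This completes the induction.

The operator $\cM_0$ is symmetric and positive on the polynomial fields of degree at most any given number, and so it is bijective there. Density proves (b). It also follows that $X^j$ is the domain of $\cM_0^{j/2}$. In particular the $X^j$ form an interpolation scale.

\medskip
{\bf Products.} We prove Lemma \ref{spaces}(c),(d). With $\Omega_r=\{|y|<r\}$, Fubini's theorem gives
\begin{equation}\label{cake}
\|f\|^2_{H^j(\sa^b)}\sim\int_{1/2}^1(1-r)^{b-1}\|f\|_{H^j(\Omega_r)}^2dr .
\end{equation}
The Moser inequalities (see \cite{Ma}) state that, for $|\beta|\le j$,
\begin{align*}
\|fg\|_{H^j}&\les\|f\|_{L^\infty}\|g\|_{H^j}+\|g\|_{L^\infty}\|f\|_{H^j},\\
\|\pl^\beta(fg)-f\pl^\beta g\|_{L^2}&\les\|\pl f\|_{L^\infty}\|g\|_{H^{j-1}}+\|g\|_{L^\infty}\|f\|_{H^j}.
\end{align*}
They hold on $\Omega_r$ uniformly for $1/2\le r\le1$. The first one and \eqref{cake} give the first estimate in (c). In particular, multiplication by $f\in X^{N-3}$ is bounded on $X^0$ and on $X^{N-3}$. Interpolation gives the second estimate in (c).

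For fixed $y$, the functional $f\mapsto\pl^2f(y)$ has norm $O(1/\sa(y))$ on $X^{N-1}$ and $O(1)$ on $X^{N+1}$, by (a). Interpolating, we get $\|\pl^2f\|^2_{L^\infty(\Omega_r)}\les(1-r)^{-1}\|f\|_N^2$. Apply the second Moser inequality to $\pl f$ and $\pl g$ with $j=N-1$, and use \eqref{cake}. The left side of (d) is then at most
$$C\|f\|_N\big(\|\pl g\|_{H^{N-2}(\sa^{\iota+N-1})}+\|\pl g\|_{L^\infty}\big)\les\|f\|_N\|g\|_{N-1}.$$

\medskip
{\bf Local existence and uniqueness.} The local theories \cite{CS,JM,IT} are not stated for rough damping, so we give a proof. It uses the usual scheme of boundedness in a high norm and contraction in a low norm; compare \cite{HKM}. We work in a compact subinterval of $[0,S)$. There $m$ and $1/m$ are bounded and $m_s\in L^1$, and constants may depend on these. Neither the initial time nor the direction of time plays a role.

\emph{Step 1. The linear problem.} Let $\bar\oa$ be Lipschitz in $s$ with values in $X^N$, with $\|\bar\oa\|_N\le\ea_0$. Let $\cM=\cM_{\bar\oa}$ and $\cR\in L^\infty(X^{N-2})$. We solve
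\begin{equation}\label{lin}
F_s=Q,\qquad m(Q_s+Q)+Q+\cM F=m\cR
\end{equation}
with data in $X^{N-1}\times X^{N-2}$. By Lemma \ref{ops}, this is equivalent to \eqref{UV} with data in $X^1\times X^0$, where $\cB$ is bounded on $X^0$ and $X^1$. Galerkin approximation by eigenfields of $\cM_0$, with the energy $m\|V\|_0^2+\ip{\cM U}U$, gives a bounded and weakly continuous solution in $X^1\times X^0$.

To justify the energy identity, apply $\mathcal J=(1+\ea\cM)^{-1}$ to \eqref{UV}. The identity holds for the regularized system, which has the extra forcing terms $\mathcal J_sU$ and $\mathcal J_sV$. Since $\mathcal J_s=-\ea\mathcal J\cM_s\mathcal J$, we have
$$\|\mathcal J_sw\|_j\les\|(1-\mathcal J)w\|_j\to0\qquad(j=0,1).$$
Dominated convergence gives the identity in the limit $\ea\to0$. It implies uniqueness and strong continuity. Thus $(F,Q)\in C(X^{N-1}\times X^{N-2})$.

\emph{Step 2. Iteration.} Take data for \eqref{red} with $\|\oa\|_N\le\ea_0/2$ and $\|F\|_{N-1}+\|Q\|_{N-2}+\|\varpi\|_Y\le L$. On an interval of length $s_*$, consider the pairs $(\bar\oa,\bar Q)$ such that $\bar\oa$ has the given initial value, $\|\bar Q\|_{N-2}\le L_1$ and $\|\bar\oa_s\|_N\le L_2$. By weak compactness, they form a complete metric space under the norm of $L^\infty(X^2\times X^0)$.

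Compute $\bar v$ and $\bar\cR$ from $(\bar\oa,\bar Q)$ by the formulas in \eqref{red}. Solve $\oa_s=\bar v$ and \eqref{lin} with $\cR=\bar\cR$. Choose $L_1$ large in terms of $L$, then $L_2$ in terms of $L_1$, and then $s_*$ small. The energy identity shows that $(\bar\oa,\bar Q)\mapsto(\oa,Q)$ maps the set into itself.

The functions $\mathbf D\bar\oa$, $\mathbf D\bar v$, $\mathbf DF$, $\varpi$ and $\sa\pl\varpi$ are bounded. Hence, writing $\triangle$ for the difference between two inputs,
$$\|\triangle\bar v\|_2+\|\triangle\bar\cR\|_0+\|(\triangle\cM)F\|_0\le C\big(\|\triangle\bar\oa\|_2+\|\triangle\bar Q\|_0\big).$$
The $X^1\times X^0$ energy estimate for \eqref{lin} now shows that the map has Lipschitz constant $O(s_*)$. We obtain a unique solution of \eqref{red}, continuous in $X^N\times X^{N-1}\times X^{N-2}$. Its existence time depends only on $L$ and on the compact interval, which gives the continuation criterion used in Section 3. Every small solution of \eqref{main} solves \eqref{red}, so uniqueness for \eqref{main} follows too.

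\emph{Step 3. The constraints.} Solve \eqref{red} with initial values $F=\cN(\oa)$ and $Q=\cL_\oa v_0$. Then $v=v_0$ initially. Reversing the derivation of \eqref{red} gives $\cM(m(v_s+v)+v+F)=0$. So the first equation of \eqref{main} holds, and with it \eqref{precauchy}.

Let $D=F-\cN(\oa)$ and $Z=\Curl_\eta v-\zeta A^{\mathsf T}\varpi A$. Both vanish initially. By \eqref{LM} and \eqref{precauchy},
$$D_s=\cC_\oa Z,\qquad mZ_s=-\Curl_\eta D+O(|Z|).$$
By \eqref{adj}, the coupling terms cancel in the derivative of
$$\|D\|_0^2+\frac m{2(\iota+1)}\int\sa^{\iota+1}J^{1-\ga}|Z|^2dy .$$
Gronwall's inequality gives $D=0$. Thus $\oa$ solves \eqref{main}.

\medskip
{\bf The solution of the ODE \eqref{ode}.} We have
\begin{equation}\label{int}
I\ta'=\ta_1+K\int_0^tI\ta^{-q-1},\qquad \log\frac{I\ta'}{\ta_1}=\int_0^s\frac{ds'}m .
\end{equation}
So $\ta'>0$. Since $(\ta')^2+2K\ta^{-q}/q$ is nonincreasing, $\ta'$ is bounded and $\ta$ is global.

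\emph{Step 1. Condition \eqref{crit} is equivalent to $T(S)=\infty$.} If $\ta$ is bounded, \eqref{int} shows that the first integral in \eqref{crit} converges. If that integral converges, so does $\int_0^\infty1/I$, and \eqref{int} shows that $\ta$ is bounded. So the first condition says that $S=\infty$.

Next, $\ta\ge\ta_0+\ta_1\int_0^t1/I$. If the second integral converges, \eqref{int} therefore shows that $I\ta'$ is bounded. Conversely, if $I\ta'$ is bounded, then $\ta\le C(1+\int_0^t1/I)$, and the second integral converges by \eqref{int}. So the second condition says that $\int_0^Sds/m=\infty$.

Clearly $T(S)=\infty$ implies both conditions. Suppose instead that $S=\infty$ and $T(\infty)<\infty$. Since $(1+m)_s\le(q+2)(1+m)$,
$$\frac1{1+m(s)}\le e^{q+2}\big(T(s+1)-T(s)\big)\to0 .$$
Hence $m\to\infty$ and $\int_0^\infty ds/m<\infty$, so the second condition fails.

\emph{Step 2. The examples in Remark \ref{r1}.} Let $a$ be eventually bounded below by a positive constant. If $\ta$ is bounded, then $H\in L^1$. Otherwise $H\to0$. In both cases $((q+2)H-2a)_+$ is integrable.

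Let $a\sim(1+t)^{-\lambda}$ with $0\le\lambda<1$. Splitting the integral at $t/2$ gives, for $t\ge1$ and fixed $k\ge0$,
$$\frac1{I(t)}\int_0^tI(t')(1+t')^{-k}dt'\sim(1+t)^{\lambda-k}.$$
As $\ta$ increases, \eqref{int} gives $\ta^{q+1}\ta'\gtrsim(1+t)^\lambda$, so $\ta\gtrsim(1+t)^\kappa$. Inserting this in \eqref{int} gives $\ta'\les(1+t)^{\kappa-1}$. Therefore $H\les(1+t)^{-1}=o(a)$. Also $1/I$ is integrable, and the stated rates follow from Theorem \ref{t2}(c).

\end{document}
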